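# Short inclusion–exclusion formulas by halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goaoc, Matoušek, Paták, Safernová and Tancer proved that any $n$ sets whose Venn diagram has $m$ regions admit an inclusion–exclusion formula with $m^{O(\log^2 n)}$ terms and coefficients $\pm1$, computable in $m^{O(\log^2 n)}$ expected time. We prove a stronger statement by an induction of a few lines. The construction is deterministic, has $m^{O(\log n)}$ terms, and intersects at most $\log_2(m+1)$ sets at a time. The last bound is best possible.

## 1. Introduction

Let $\mathcal F=\{F_1,\dots,F_n\}$ be a family of subsets of a set $S$. Write $[n]=\{1,\dots,n\}$ and $F_I=\bigcap_{i\in I}F_i$. An *IE-vector* for $\mathcal F$ is a real vector $(\alpha_I)_{\emptyset\ne I\subseteq[n]}$ such that

$$\mu(F_1\cup\dots\cup F_n)=\sum_{\emptyset\ne I\subseteq[n]}\alpha_I\,\mu(F_I)$$

for every finite measure $\mu$ on $S$ for which the $F_i$ are measurable.

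The *pattern* of a point $s\in S$ is the vector $(\mathbf 1_{F_1}(s),\dots,\mathbf 1_{F_n}(s))\in\{0,1\}^n$. The *size of the Venn diagram* is the number $m$ of distinct nonzero patterns. The family is *standardized* if $S=\bigcup_i F_i$ and distinct points have distinct patterns.

### Previous results

The following is the main theorem of Goaoc, Matoušek, Paták, Safernová and Tancer.

**Theorem A** ([2, Theorem 1.1]). *Let $m\ge2$ and $D=\lceil 2e\ln m\rceil\,\lceil 2+\ln\frac{n}{\ln m}\rceil$. Every family of $n$ sets with Venn diagram of size $m$ has an IE-vector with at most $\sum_{i=1}^D\binom ni\le m^{O(\ln^2 n)}$ nonzero coefficients, all equal to $\pm1$. If the family is standardized, such a vector can be computed in $m^{O(\ln^2 n)}$ expected time.*

To my knowledge, this is the best previous general bound with coefficients $\pm1$, and the proof in [2] is the simplest previous proof. That proof builds a simplicial complex from a random permutation and shows that it gives an abstract tube in the sense of Naiman and Wynn. It then shows that a large face forces a staircase pattern in the incidence matrix. Finally it bounds the probability of such a pattern, using a chain of conditional probabilities and an auxiliary product inequality.

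Without a restriction on the coefficients, linear algebra gives formulas with at most $m$ terms, but their coefficients can be exponentially large [2, Section 2]. It is also known that every function on a set $V\subseteq\{0,1\}^n$ agrees with a polynomial of degree at most the VC-dimension of $V$, hence at most $\log_2|V|$ (Gurvits and Smolensky; see [4]). This does not give coefficients $\pm1$ either.

### What is new

**Theorem 1.** *Let $\mathcal F$ be a family of $n$ sets with Venn diagram of size $m\ge1$, and let $d=\lfloor\log_2(m+1)\rfloor$. There is a collection $\mathcal K$ of nonempty subsets of $[n]$, each of size at most $d$, such that*

$$\mu(F_1\cup\dots\cup F_n)=\sum_{I\in\mathcal K}(-1)^{|I|+1}\mu(F_I)\tag{$*$}$$

*for every finite measure $\mu$ for which the $F_i$ are measurable. In particular,*

$$|\mathcal K|\le\sum_{i=1}^d\binom ni\le(n+1)^d\le(m+1)^{\log_2(n+1)}.$$

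*If $\mathcal F$ is standardized, then $\mathcal K$ can be computed deterministically in time $O(mn(n+1)^d)$.*

Section 2 proves Theorem 1 and checks that it contains all of Theorem A. The proof uses no probability, no topology and no cited result.

Section 3 contains three complements that are not needed for that proof:

- The value of $d$ is optimal.
- Truncations of $(*)$ satisfy the Bonferroni inequalities.
- Changing one threshold reduces the number of terms to $m^{O(\log n/\log\log n)}$.

### Origin of the ideas

Splitting a set of binary vectors along a coordinate is the usual induction for the Sauer–Shelah lemma [5]. Charging each step to the smaller side is the halving principle of learning theory; see Littlestone [3] and Wigderson and Yehudayoff [6]. Treating rare and frequent variables differently, and the unbalanced threshold of Section 3.3, are in the spirit of Fredman and Khachiyan [1]. I also recall a related quasi-polynomial bound on Euler characteristics, given by D. Speyer on MathOverflow, for which I have no precise reference.

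## 2. The proof

Write $x_I=\prod_{i\in I}x_i$ and

$$N_k=(1-x_1)\cdots(1-x_k),\qquad N_0=1.$$

The classical inclusion–exclusion formula is the expansion of $N_n$ by the rule $N_k=N_{k-1}-x_kN_{k-1}$. We need the expansion to be correct only on the patterns that occur, and this leaves a choice at each step.

For $V\subseteq\{0,1\}^n$ and $0\le k\le n$, define a polynomial $P_{k,V}$ as follows. Put $P_{k,\emptyset}=0$, and put $P_{0,V}=1$ for $V\neq\emptyset$. In all other cases, split $V$ into

$$V_0=\{x\in V:x_k=0\},\qquad V_1=\{x\in V:x_k=1\},$$

and put

$$P_{k,V}=\begin{cases}P_{k-1,V}-x_k\,P_{k-1,V_1}&\text{if }|V_1|\le|V|/2\quad\text{(rule 1)},\\[3pt] P_{k-1,V_0}-x_k\,P_{k-1,V_0}&\text{otherwise}\quad\text{(rule 2)}.\end{cases}$$

**Lemma 2.**

(a) *$P_{k,V}=N_k$ at every point of $V$.*

(b) *$P_{k,V}$ is a sum of terms $(-1)^{|I|}x_I$ with distinct sets $I\subseteq[k]$, each satisfying $2^{|I|}\le|V|$.*

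*Proof.* Both claims are clear if $V=\emptyset$ or $k=0$. We use induction on $k$.

(a) At a point of $V_0$, both rules give $N_{k-1}$, which equals $N_k$ there. At a point of $V_1$ we have $N_k=0$. There rule 1 gives $N_{k-1}-N_{k-1}=0$, and in rule 2 the two summands cancel.

(b) Both rules have the form $P_{k-1,A}-x_kP_{k-1,B}$ with $|A|\le|V|$ and $|B|\le|V|/2$. The terms of the first summand are as required. In the second, multiplying a term by $-x_k$ adds $k$ to $I$, flips the sign, and doubles $2^{|I|}$ from at most $|V|/2$ to at most $|V|$. Only the terms of the second summand contain $x_k$, so no set $I$ occurs twice. ∎

**Proof of Theorem 1.** Let $V$ consist of the $m$ nonzero patterns and the zero vector. By (a) applied at the zero vector, $P_{n,V}$ has constant term $1$. So by (b),

$$1-P_{n,V}=\sum_{I\in\mathcal K}(-1)^{|I|+1}x_I$$

for a collection $\mathcal K$ of nonempty sets of size at most $d$. Evaluate this at the pattern of a point $s\in S$. By (a), the left side is $\mathbf 1_{F_1\cup\dots\cup F_n}(s)$, and $x_I$ becomes $\mathbf 1_{F_I}(s)$. Integrating with respect to $\mu$ gives $(*)$.

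For a standardized family, read $V$ off the incidence matrix and run the recursion. View it as a binary tree in which the right child is the call multiplied by $x_k$; rule 2 simply makes the same call twice. Call a node *live* if its set of vectors is nonempty. Other nodes return at once.

Each live node at depth $n$ gives one term of $P_{n,V}$, whose set $I$ consists of the indices at which the path turned right. A right turn at least halves the set of vectors, so the path to a live node has at most $d$ right turns. Hence each depth has at most $\sum_{i=0}^d\binom ni\le(n+1)^d$ live nodes. Splitting a set takes $O(m)$ steps and writing a term takes $O(n)$ steps. The total time is therefore $O(mn(n+1)^d)$. ∎

**Deduction of Theorem A.** Let $m\ge2$. Since $m<2^n$, we have $n\ge 2$ and $\ln m<n$. Thus the second factor of $D$ is at least $2$, and

$$D\ge4e\ln m\ge2\log_2m\ge\log_2(m+1)\ge d.$$

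So $(*)$ has at most $\sum_{i=1}^D\binom ni$ terms. This sum is at most $(n+1)^D=m^{O(\ln^2n)}$, because $D=O(\ln m\,\ln n)$. All nonzero coefficients are $\pm1$, and the running time is $m^{O(\ln n)}$ in the worst case. ∎

**Example.** Take three sets for which every nonzero pattern except $(1,0,1)$ occurs. The recursion gives

$$P_{3,V}=(1-x_1)(1-x_2)-x_3(1-x_2).$$

This is the introductory formula of [2]:

$$\mu(F_1\cup F_2\cup F_3)=\mu(F_1)+\mu(F_2)+\mu(F_3)-\mu(F_1\cap F_2)-\mu(F_2\cap F_3).$$

## 3. Complements

### 3.1 The value of $d$ is optimal

**Proposition 3.** *For every $m\ge1$ there is a family with Venn diagram of size $m$ such that every IE-vector has $\alpha_I\ne0$ for some $I$ of size $d=\lfloor\log_2(m+1)\rfloor$.*

*Proof.* Let $n=\lceil\log_2(m+1)\rceil$. Choose $V\subseteq\{0,1\}^n$ of size $m+1$ containing the subcube $\{0,1\}^d\times\{0\}^{n-d}$. Put $S=V\setminus\{0\}$ and $F_i=\{x\in S:x_i=1\}$.

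Let $(\alpha_I)$ be an IE-vector. Taking $\mu$ to be a point mass shows that $1-\sum_I\alpha_Ix_I=N_n$ on $S$, and this equality also holds at $0$. Now set $x_{d+1}=\dots=x_n=0$. Multilinear polynomials in $x_1,\dots,x_d$ that agree on $\{0,1\}^d$ are equal, so $\alpha_{[d]}=(-1)^{d+1}$. ∎

### 3.2 Bonferroni inequalities

The proof in [2] produces an abstract tube, although this is not part of Theorem A. We do not claim that $\mathcal K$ is a simplicial complex. It does, however, retain the benefit of abstract tubes pointed out in [2].

**Proposition 4.** *Restricting the sum in $(*)$ to $|I|\le r$ gives an upper bound on $\mu(F_1\cup\dots\cup F_n)$ for odd $r$, and a lower bound for even $r$.*

*Proof.* For $r\ge-1$, let $P^{\le r}$ denote the part of a polynomial $P$ of degree at most $r$, and put

$$E^r_{k,V}=(-1)^r\bigl(P_{k,V}^{\le r}-N_k\bigr).$$

It suffices to show that $E^r_{k,V}\ge0$ on $V$, and then to integrate as before. This is clear if $V=\emptyset$, $r=-1$ or $k=0$. Otherwise we use induction on $k$.

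Under rule 1,

$$E^r_{k,V}=E^r_{k-1,V}+x_kE^{r-1}_{k-1,V_1},$$

and both summands are nonnegative on $V$.

Under rule 2, we have $E^r_{k,V}=E^r_{k-1,V_0}\ge0$ on $V_0$. On $V_1$, the value of $E^r_{k,V}$ is $(-1)^r$ times the part of $P_{k-1,V_0}$ of degree exactly $r$. By Lemma 2(b), this is a sum of monomials $x_I$, so it is nonnegative. ∎

### 3.3 Fewer terms

If we drop the requirement $|I|\le d$, the same recursion gives a better bound on the number of terms.

**Theorem 5.** *For every integer $t\ge2$, every family of $n$ sets with Venn diagram of size $m\ge1$ has a formula $(*)$ with at most*

$$T=(m+1)^{\,t+\log_t(n+1)}$$

*terms. For a standardized family, it can be computed deterministically in time $O(mnT)$. In particular, as $n\to\infty$, the choice $t=\lceil\ln n/(\ln\ln n)^2\rceil$ gives*

$$T=(m+1)^{(1+o(1))\ln n/\ln\ln n}.$$

*Proof.* Use rule 1 if $|V_1|\le|V|/t$, and rule 2 otherwise. In Lemma 2 the threshold was used only to bound $|I|$, so we still obtain a formula $(*)$.

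We claim that a node with $M$ vectors has at most $M^{t+\log_t(j+1)}$ live descendants exactly $j$ levels below it. Applied to the root, this bounds the number of live nodes at each depth by $T$. The bounds on the number of terms and the running time then follow as in Section 2.

The claim is clear if $M=0$ or $j=0$. Let $M,j\ge1$ and put $c=t+\log_tj$. We apply the claim for $j-1$, whose exponent is $c$, to the two children.

- Under rule 2, each child has at most $(1-1/t)M$ vectors. Since $c\ge t$, the count is at most $2(1-1/t)^cM^c\le(2/e)M^c\le M^c$.
- Under rule 1 with $V_1=\emptyset$, the count is at most $M^c$.
- Under rule 1 with $V_1\ne\emptyset$, we have $M\ge t$. Since $t^c\ge j$, the count is at most
$$M^c+(M/t)^c\le M^c(1+1/j)\le M^{c+\log_t(1+1/j)}=M^{t+\log_t(j+1)}.$$

This proves the claim. ∎

The question raised in [2], whether polynomially many terms with coefficients $\pm1$ always suffice, is not settled here.
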